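\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rrule}{R-Rule}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\var}{var}

\title{A Tight Lower Bound for Irreducible Hitting Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an irreducible unsatisfiable hitting formula with $n$ variables has at least $2n-1$ clauses. Equivalently, a tight irreducible subcube partition of $\{0,1\}^n$ has at least $2n-1$ parts. This bound is attained for every $n\ge3$ and was conjectured by Filmus, Hirsch, Kurz, Riazanov, Smal and Vinyals. The best earlier bound known to us is $n+4$. We deduce that a nonsingular unsatisfiable hitting formula of deficiency $k\ge2$ has at most $4k-5$ variables, which is the sharp form of the finiteness conjecture of Kullmann and Zhao for hitting formulas. The proof is an amortized analysis of branching on a variable.
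\end{abstract}

\section{Introduction}

A CNF-formula is \emph{hitting} if any two of its clauses contain a complementary pair of literals. The assignments that falsify a clause form a subcube, so an unsatisfiable hitting formula is the same thing as a partition of the Boolean cube into subcubes. These formulas go back to Iwama~\cite{Iwama}. They are basic examples of minimally unsatisfiable formulas, and they have been studied in proof complexity~\cite{PS} and in extremal combinatorics~\cite{FHKRSV}. This paper determines how few clauses such a formula can have once the trivial constructions are excluded.

\subsection{Related Works}

Consider an unsatisfiable hitting formula with $m$ clauses in which $n$ variables occur. Its \emph{deficiency} is $k=m-n$. Tarsi's lemma~\cite{AL} gives $m\ge n+1$, and equality holds for the leaves of a decision tree whose nodes query distinct variables. There are two standard ways to exclude such examples, and each has led to a conjecture.

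The formula is \emph{nonsingular} if each of its variables occurs at least twice positively and at least twice negatively. For $n\ge1$ there is no nonsingular formula of deficiency $1$~\cite{DDK}. Kleine B\"uning's classification~\cite{KB} shows that deficiency $2$ forces $n\le3$, and Kullmann and Zhao~\cite{KZ} proved that deficiency $3$ forces $n\le7$. Their \emph{finiteness conjecture} for hitting formulas says that each deficiency admits only finitely many nonsingular formulas up to isomorphism. Its sharp form says that the maximum number of variables is $4k-5$ for all $k\ge2$, a value that their construction attains.

The formula is \emph{irreducible} if no set of at least two and fewer than $m$ of its clauses is equivalent to a single clause. This notion comes from Korec's work on covering systems~\cite{Korec} and was developed for formulas in~\cite{KZ}. Peitl and Szeider~\cite{PS} generated the small irreducible formulas by computer. Filmus, Hirsch, Kurz, Riazanov, Smal and Vinyals~\cite{FHKRSV} studied them as \emph{tight irreducible subcube partitions}, where tight means that every variable occurs. They constructed examples with $2n-1$ clauses for all $n\ge3$ and conjectured that this is the minimum. An irreducible formula with more than two clauses is nonsingular, so the results on small deficiency give the lower bounds in Table~\ref{tab:history}. We know of no earlier bound in which $m-n$ tends to infinity.

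We prove both conjectures (Theorems~\ref{thm:size} and~\ref{thm:def}). We also determine all nonsingular formulas with exactly $4k-5$ variables.

\begin{table}[h!]
\caption{Lower bounds on the number of clauses of an irreducible unsatisfiable hitting formula}
\label{tab:history}
\centering
\begin{tabular}{llc}
\hline
bounds & range & references\\
\hline
$n+1$ & all $n$ & \cite{AL}\\
$n+2$ & $n\ge3$ & \cite{DDK}\\
$n+3$ & $n\ge4$ & \cite{KB}\\
$n+4$ & $n\ge8$ & \cite{KZ}\\
$2n-1$ (tight) & $n\ge3$ & \textbf{This paper}\\
\hline
\end{tabular}
\end{table}

\subsection{The Techniques}

Assigning a value to a variable of a nonsingular formula removes at least two clauses, which is the rate we want. Two things prevent a direct induction. Other variables may disappear together with the removed clauses, and the remaining formula may be reducible.

For the first difficulty we use the amortized scheme behind the SAT algorithm of Chu, Xiao and Zhang~\cite{CXZ}, who attribute a similar idea to Niedermeier and Rossmanith~\cite{NR}. They divide formulas into good and bad ones and show that an inefficient step leaves good formulas behind. They then prove two bounds, with different constants, in a single induction. Our two classes are different from theirs, and our constants are additive. We extend the problem to satisfiable hitting formulas and count only certain \emph{inner} variables. With $w$ inner variables, a bad formula will have at least $2w-1$ clauses and a good formula at least $2w+2$. The formulas in the conjecture are bad, but the clauses removed in a branch form a good formula. They therefore pay for all the variables that disappear with them, and two clauses are left over to pay for the branching variable.

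For the second difficulty we introduce two reduction rules, which rearrange the clauses until both branches have a simple structure. The smallest case of the second rule, in which two clauses are replaced by two others, is the nfs-flip of Kullmann and Zhao~\cite{KZ}. An arbitrary flip may destroy irreducibility. We avoid this by an extremal choice of the clauses to be replaced.

All proofs below are self-contained.

\section{Preliminaries}

Let $V$ be a finite set of Boolean variables. A \emph{cube} is a subset $C\subseteq\{0,1\}^V$ obtained by fixing the values of some variables. We write $\var(C)$ for the set of fixed variables and put $c(C)=|\var(C)|$. If $C\subseteq K$ are cubes, then $\var(K)\subseteq\var(C)$. A nonempty intersection of cubes is a cube. A set of assignments is \emph{$y$-invariant} if it is closed under flipping the value of $y$. Thus a cube $C$ is $y$-invariant exactly when $y\notin\var(C)$.

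We identify a clause with the cube of assignments that falsify it. In particular, containment of clauses always means containment of cubes. From now on, a \emph{formula} is a hitting formula, that is, a nonempty set $\F$ of pairwise disjoint cubes, called its \emph{clauses}. A \emph{subformula} is a nonempty subset of $\F$. We put
\[
U(\F)=\bigcup_{C\in\F}C,\qquad \var(\F)=\bigcup_{C\in\F}\var(C).
\]
The formula is unsatisfiable exactly when $U(\F)=\{0,1\}^V$.

\begin{defn}[Inner variables and surplus]
A variable $y$ is \emph{inner} for $\F$ if $y\in\var(\F)$ and $U(\F)$ is $y$-invariant. The number of inner variables is $w(\F)$. The \emph{surplus} of $\F$ is $s(\F)=|\F|-2w(\F)$.
\end{defn}

If $U(\F)$ is a cube $K$, then $w(\F)=|\var(\F)|-c(K)$. So a single clause has surplus $1$, and every variable occurring in an unsatisfiable formula is inner.

\begin{defn}[Blocks]
A \emph{block} of $\F$ is a cube $K$ that is a union of clauses of $\F$. The set of these clauses is denoted by $\F[K]$. The block is \emph{nontrivial} if $|\F[K]|\ge2$. The formula $\F$ is \emph{irreducible} if it has no nontrivial block different from $U(\F)$.
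\end{defn}

A clause that meets a block is contained in it. For unsatisfiable formulas, this definition of irreducibility agrees with the one in the introduction.

An \emph{instance} is a pair $(\F,x)$, where $\F$ is irreducible and the variable $x$ is fixed to $0$ by some clause and to $1$ by another. For $i\in\{0,1\}$, let $\A_i$ be the set of clauses that fix $x$ to $i$. The other clauses are called \emph{shared}, and they form a possibly empty set $\cS$. For a cube $C$, let $C^*$ be the cube obtained by freeing $x$. For an $x$-invariant cube $K$, let $K^i$ be its half in which $x=i$. The two \emph{branches} of the instance are the formulas
\[
\F_i=\cS\cup\A_i^*,\qquad\text{where }\A_i^*=\{C^*:C\in\A_i\}.
\]
Each branch has fewer clauses than $\F$. The \emph{trace} of a block of a branch is the set of shared clauses contained in it.

\begin{lemma}\label{lem:trace}
A nontrivial block $K$ of $\F_i$ contains a shared clause and a clause of $\A_i^*$.
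\end{lemma}
\begin{proof}
If $K$ contains no shared clause, then $K^i$ is a nontrivial block of $\F$. If it contains only shared clauses, then $K$ is a nontrivial block of $\F$. In both cases this block misses the clauses of $\A_{1-i}$, which contradicts irreducibility.
\end{proof}

\section{Reduction Rules}

We have two reduction rules, with a common setup. Let $(\F,x)$ be an instance in which some branch has a nontrivial block. Among the traces of all nontrivial blocks of both branches, choose an inclusion-minimal one, $\T$. It is nonempty by Lemma~\ref{lem:trace}. By symmetry, assume that it comes from $\F_0$. Let $K_0$ be an inclusion-maximal nontrivial block of $\F_0$ with trace $\T$.

\begin{rrule}[Merging in one branch]
Suppose that no block of $\F_1$, trivial or not, has trace $\T$. Let $\E=\{C\in\A_0:C\subseteq K_0\}$. Replace the clauses of $\E\cup\T$ by $K_0^0$ and the cubes $C^1$ with $C\in\T$.
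\end{rrule}

\begin{rrule}[Merging in both branches]
Suppose that some block of $\F_1$, possibly trivial, has trace $\T$. Let $K_1$ be an inclusion-maximal such block, and let
\[
\E=\T\cup\{C\in\A_0:C\subseteq K_0\}\cup\{C\in\A_1:C\subseteq K_1\}.
\]
If $\E\ne\F$, replace the clauses of $\E$ by $K_0^0$ and $K_1^1$.
\end{rrule}

We denote the result of either rule by $\F'$.

\begin{lemma}\label{lem:preserve}
The pair $(\F',x)$ is an instance. It satisfies $U(\F')=U(\F)$ and has fewer shared clauses than $(\F,x)$.
\end{lemma}
\begin{proof}
The new clauses are pairwise disjoint and cover the same assignments as the removed ones. All of them fix $x$, and both values of $x$ appear. The shared clauses of $\F'$ are those of $\cS\setminus\T$. It remains to prove that $\F'$ is irreducible.

Let $L$ be a nontrivial block of $\F'$. It contains a new clause, since otherwise it would be a nontrivial block of $\F$ different from $U(\F)$.

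Case 1. $L$ does not fix $x$. Every new clause other than $K_0^0$ contains an assignment that moves into $K_0^0$ when $x$ is flipped. Since $L$ is an $x$-invariant block containing one new clause, it contains all of them. Hence $L$ is a block of $\F$ that contains all the removed clauses. At least two clauses were removed, so $L=U(\F)=U(\F')$.

Case 2. $L$ fixes $x$ to $0$. Then $L$ consists of $K_0^0$ and one or more clauses of $\A_0$. So $L^*$ is a block of $\F_0$ with trace $\T$ that properly contains $K_0$. This contradicts the choice of $K_0$.

Case 3. $L$ fixes $x$ to $1$. For R-Rule 2, the argument of Case 2 contradicts the choice of $K_1$. For R-Rule 1, the block $L$ consists of clauses of $\A_1$ and cubes $C^1$ with $C\in\T$. So $L^*$ is a nontrivial block of $\F_1$ whose trace is contained in $\T$. By the minimality of $\T$ its trace equals $\T$, contrary to the hypothesis of the rule.
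\end{proof}

\begin{lemma}\label{lem:cost}
When R-Rule $j$ is applied, $j\in\{1,2\}$, the set $\E$ is a proper subformula of $\F$ with $|\E|\ge j$. Moreover, $|\F'|\le|\F|$ and
\[
s(\F)\ge s(\F')+s(\E)-j.
\]
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:trace} and the statements of the rules. Both rules give $|\F|=|\F'|+|\E|-j$. So it suffices to show that every inner variable $y$ of $\F$ is inner for $\F'$ or for $\E$.

If $y\in\var(\F')$, then $y$ is inner for $\F'$, because $U(\F')=U(\F)$. Otherwise $y\in\var(\E)$, and all the new clauses are $y$-invariant. For R-Rule 1, this implies that the clauses of $\T$ are $y$-invariant, and hence so is $U(\E)=K_0^0\setminus U(\T)$. For R-Rule 2, the set $U(\E)=K_0^0\cup K_1^1$ is $y$-invariant. Thus $y$ is inner for $\E$.
\end{proof}

\begin{defn}[Reduced instances]
An instance is \emph{reduced} if it is of one of the following two types.
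\begin{itemize}
\item Type I: neither branch has a nontrivial block.
\item Type II: $\cS\neq\emptyset$, both $U(\F_0)$ and $U(\F_1)$ are cubes, and every nontrivial block of either branch has trace $\cS$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:apply}
If an instance is not reduced, then one of the two rules applies to it.
\end{lemma}
\begin{proof}
The instance is not of Type I, so $\T$ and $K_0$ can be chosen. If neither rule applies, then $\E=\F$ in R-Rule 2. This gives $U(\F_i)=K_i$ for both $i$, and $\T=\cS$. Since $\T$ is a minimal trace, every nontrivial block of either branch has trace $\cS$. So the instance is of Type II, a contradiction.
\end{proof}

\section{The Amortized Framework}

\subsection{Good formulas and bad formulas}

\begin{defn}[Good and bad formulas]
An irreducible formula $\F$ with at least two clauses is \emph{bad} if $U(\F)$ is a cube, and \emph{good} otherwise.
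\end{defn}

Equivalently, a good formula is one with at least two clauses and no nontrivial block at all. The next observation supplies the good formulas that the amortization needs.

\begin{lemma}\label{lem:sub}
A proper subformula of an irreducible formula is a single clause or is good.
\end{lemma}
\begin{proof}
A nontrivial block of the subformula would be a nontrivial block of the whole formula that misses one of its clauses.
\end{proof}

\subsection{The induction and its analysis}

We will prove the following two bounds together:
\begin{align}
s(\F)&\ge2&&\text{if $\F$ is good},\label{eq:good}\\
s(\F)&\ge-1&&\text{if $\F$ is bad}.\label{eq:bad}
\end{align}
Let $H(m)$ be the statement that \eqref{eq:good} and \eqref{eq:bad} hold for all formulas with fewer than $m$ clauses. Reduced instances are handled by two lemmas.

\begin{lemma}\label{lem:typeI}
If $(\F,x)$ is of Type I and $H(|\F|)$ holds, then $\F$ satisfies \eqref{eq:good} and \eqref{eq:bad}.
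\end{lemma}

\begin{lemma}\label{lem:typeII}
If $(\F,x)$ is of Type II and $H(|\F|)$ holds, then $\F$ satisfies \eqref{eq:good} and \eqref{eq:bad}.
\end{lemma}

We postpone their proofs to Sections~\ref{sec:I} and~\ref{sec:II} and first derive the main results from them.

\begin{theorem}\label{thm:main}
A good formula with $w$ inner variables has at least $2w+2$ clauses. A bad formula with $w$ inner variables has at least $2w-1$ clauses.
\end{theorem}
\begin{proof}
Two disjoint cubes fix some variable to opposite values, so every good or bad formula belongs to an instance. Suppose that some instance $(\F,x)$ violates \eqref{eq:good} or \eqref{eq:bad}. Choose one with the fewest clauses and, subject to that, with the fewest shared clauses. Then $H(|\F|)$ holds.

By Lemmas~\ref{lem:typeI} and~\ref{lem:typeII}, the instance is not reduced. By Lemma~\ref{lem:apply}, R-Rule $j$ applies for some $j\in\{1,2\}$. The proper subformula $\E$ has at least $j$ clauses. By Lemma~\ref{lem:sub} and $H(|\F|)$, its surplus is $1$ if it is a single clause and at least $2$ otherwise. Hence $s(\E)\ge j$, and Lemma~\ref{lem:cost} gives $s(\F')\le s(\F)$.

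By Lemma~\ref{lem:preserve}, the formulas $\F$ and $\F'$ are both good or both bad. So $(\F',x)$ is also a counterexample. It has no more clauses than $(\F,x)$ and has fewer shared clauses, a contradiction.
\end{proof}

\begin{theorem}\label{thm:size}
For every $n\ge3$, the minimum number of clauses in an irreducible unsatisfiable hitting formula with $n$ variables is $2n-1$.
\end{theorem}
\begin{proof}
Such a formula is bad and has $n$ inner variables, so Theorem~\ref{thm:main} gives the lower bound. The upper bound is due to~\cite{FHKRSV}. We include an example for completeness.

Use the variables $a,b,y_1,\dots,y_{n-2}$, and write cubes as words over $\{0,1,*\}$. For $i\le n-2$, let $L_i\subseteq\{0,1\}^{n-2}$ be given by $y_1=\dots=y_{i-1}=0$ and $y_i=1$. Let $L_{n-1}$ be the all-zero point. The formula $\G_n$ consists of the clause $Z=11\times\{0,1\}^{n-2}$ and the clauses
\[
0{*}\times L_i,\quad 10\times L_i\quad(1\le i\le n-2),\qquad {*}0\times L_{n-1},\quad 01\times L_{n-1}.
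\]
These $2n-1$ cubes partition $\{0,1\}^n$, and every variable occurs.

Let $X\times Y$ be a nontrivial block, where $X\subseteq\{0,1\}^2$. We claim that $Y\supseteq L_{n-2}\cup L_{n-1}$. This is clear if the block contains $Z$. If it contains both clauses over some $L_i$, then $X={**}$, so it meets $Z$ and contains it. Otherwise it contains clauses over $L_i$ and $L_j$ for some $i<j$. Then $Y$ contains $L_i$ and is $y_i$-invariant, and the claim follows.

By the claim, the cube $X$ is a union of members of $\{0{*},10,11\}$ and also a union of members of $\{{*}0,01,11\}$. Hence $X=11$ or $X={**}$. In both cases the block contains $Z$. Since it is nontrivial, it is the whole cube. Thus $\G_n$ is irreducible.
\end{proof}

The good formula $\G_n\setminus\{Z\}$ has $n-2$ inner variables and $2n-2$ clauses. So both constants in Theorem~\ref{thm:main} are best possible.

\section{Some Properties}

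In an instance of Type II, all nontrivial blocks of a branch contain the shared clauses. The first lemma of this section counts the clauses outside a minimal block containing the shared clauses, and the second counts those inside.

\begin{lemma}\label{lem:chain}
Assume $H(m)$. Let $\cP$ be a formula with fewer than $m$ clauses such that $K=U(\cP)$ is a cube. Let $R$ be a block of $\cP$ that meets every nontrivial block of $\cP$. Then
\[
|\cP|-|\cP[R]|\ \ge\ 2\,\bigl|\var(\cP)\setminus\var(\cP[R])\bigr|+c(R)-c(K).
\]
\end{lemma}
\begin{proof}
We use induction on $c(R)-c(K)$. For $R=K$ both sides are $0$. Otherwise, let $R'$ be a minimal block that properly contains $R$, and put
\[
d=c(R)-c(R')\ge1,\qquad h=\bigl|\var(\cP[R'])\setminus\var(\cP[R])\bigr|.
\]
The lemma holds for $R'$ by induction. It is therefore enough to prove that $|\cP[R']|-|\cP[R]|\ge2h+d$.

Let $\Q$ be obtained from $\cP[R']$ by replacing the clauses of $\cP[R]$ with the single clause $R$. We must show that $|\Q|-1\ge2h+d$. A nontrivial block of $\Q$ is a nontrivial block of $\cP$. So it meets the clause $R$ of $\Q$, and hence properly contains $R$. By the minimality of $R'$, it equals $R'$. Thus $\Q$ is bad.

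Case 1. $d=1$. The other half $R'\setminus R$ is a block of $\Q$, so it is a single clause. Then $|\Q|=2$ and $h=0$, as required.

Case 2. $d\ge2$. The $d$ variables of $\var(R)\setminus\var(R')$ are inner for $\Q$. So are the $h$ variables of $\var(\cP[R'])\setminus\var(\cP[R])$, and none of these is in $\var(R)$. By \eqref{eq:bad},
\[
|\Q|-1\ge2(h+d)-2\ge2h+d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
Let $(\F,x)$ be of Type II, and assume $H(|\F|)$. For $i\in\{0,1\}$, let $R_i$ be a minimal block of $\F_i$ containing $U(\cS)$, and let $\cP_i=\F_i[R_i]$. Then
\[
|\cP_0|+|\cP_1|-|\cS|\ \ge\ 2\,\bigl|\var(\cP_0)\cup\var(\cP_1)\bigr|-c(R_0)-c(R_1)+1.
\]
\end{lemma}
\begin{proof}
If $\cS$ is a single clause, then $R_0$ and $R_1$ both equal this clause, and both sides are $1$. So let $|\cS|\ge2$. By symmetry, assume that $c(R_0)\le c(R_1)$.

Every nontrivial block of $\cP_0$ contains $U(\cS)$, and so equals $R_0$ by minimality. Hence $\cP_0$ is bad, and \eqref{eq:bad} gives
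\[
|\cP_0|\ge2\bigl(|\var(\cP_0)|-c(R_0)\bigr)-1.
\]

Let $\B=\{C\in\A_1:C\subseteq R_1\}$. Then $|\B|=|\cP_1|-|\cS|$ and $U(\B)=R_1^1\setminus U(\cS)$. By Lemma~\ref{lem:sub}, the formula $\cS$ is good, so $U(\cS)$ is not a cube. In particular, $\B\neq\emptyset$. A variable in $\var(\cP_1)\setminus\var(\cP_0)$ is fixed by no shared clause, and hence is not fixed by $R_1$. It is therefore inner for $\B$, and we get
\[
|\B|\ge2\,\bigl|\var(\cP_1)\setminus\var(\cP_0)\bigr|+s(\B).
\]
Adding the last two inequalities proves the lemma, provided that
\begin{equation}\label{eq:need}
s(\B)+c(R_1)-c(R_0)\ge2.
\end{equation}

If $|\B|\ge2$, then $\B$ is good by Lemma~\ref{lem:sub}, and \eqref{eq:need} follows from \eqref{eq:good}. Now let $\B=\{D\}$, so that $s(\B)=1$. We only have to exclude $c(R_0)=c(R_1)$.

Suppose that this equality holds. The set $U(\cS)=R_1\setminus D^*$ is nonempty and is not a cube, so $D^*$ contains at most a quarter of the points of $R_1$. The cube $R_0\cap R_1$ contains $U(\cS)$, which is more than half of $R_1$. Hence $R_1\subseteq R_0$, and so $R_0=R_1$. It follows that the clauses of $\cP_0\setminus\cS$ have union $D^*$. Thus $D^*$ is the union of $D$ and some clauses of $\A_0$. It is a nontrivial block of $\F$ that misses the shared clauses, a contradiction.
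\end{proof}

\section{Detailed Branching Analysis}

We now prove Lemmas~\ref{lem:typeI} and~\ref{lem:typeII}. Throughout this section, $(\F,x)$ is a reduced instance and $H(|\F|)$ holds. Table~\ref{tab:cases} lists the cases. A star marks the cases in which $\F$ is shown to be bad. These are the only cases in which the surplus can be less than $2$.

\begin{table}[h!]
\caption{The surplus of a reduced instance}
\label{tab:cases}
\centering
\begin{tabular}{lllc}
\hline
Types & Cases & Conditions & Lower bounds\\
\hline
I & Case 1 & $x$ is not inner & $2$\\
I & Case 2.1 & $x$ is inner and $|\A_0|,|\A_1|\ge2$ & $2$\\
I & Case 2.2 & $x$ is inner and some $|\A_i|=1$ & $0^\star$\\
II & Case 1 & $U(\F_0)=U(\F_1)$ & $-1^\star$\\
II & Case 2 & $U(\F_0)\ne U(\F_1)$ & $2$\\
\hline
\end{tabular}
\end{table}

\subsection{The instance is of Type I}\label{sec:I}

Assigning $x=0$ leaves $\F_0$ and removes $\A_1$, so $|\F|=|\F_0|+|\A_1|$. Neither of these two formulas has a nontrivial block. Each of them therefore has surplus $1$ if it is a single clause, and surplus at least $2$ otherwise.

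Let $y\ne x$ be inner for $\F$. The two parts of $U(\F)$ with $x=0$ and with $x=1$ are both $y$-invariant. If $y\in\var(\F_0)$, then $y$ is inner for $\F_0$. Otherwise $y\in\var(\A_1)$ and $U(\cS)$ is $y$-invariant. Since $U(\A_1)$ is the part of $U(\F)\setminus U(\cS)$ with $x=1$, the variable $y$ is then inner for $\A_1$. So every inner variable of $\F$, except possibly $x$, is counted in $w(\F_0)+w(\A_1)$.

\paragraph*{Case 1.} $x$ is not inner for $\F$: We get $s(\F)\ge s(\F_0)+s(\A_1)\ge2$.

\paragraph*{Case 2.} $x$ is inner for $\F$: We get $s(\F)\ge s(\F_0)+s(\A_1)-2$. Moreover, $U(\A_0^*)=U(\A_1^*)$, because $U(\F)\setminus U(\cS)$ is $x$-invariant.

\textbf{Case 2.1.} $|\A_0|\ge2$ and $|\A_1|\ge2$: Both $\F_0$ and $\A_1$ are good, so $s(\F)\ge2+2-2=2$.

\textbf{Case 2.2.} $\A_i=\{D\}$ for some $i$: The cube $D^*=U(\A_0\cup\A_1)$ is a nontrivial block of $\F$. Hence $U(\F)=D^*$, the formula $\F$ is bad, and $\cS=\emptyset$. The cube $D^*$ is also a block of each branch, where it must be trivial. So $\F$ consists of the two halves of $D^*$, and $s(\F)=0$.

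\medskip
This proves Lemma~\ref{lem:typeI}.

\subsection{The instance is of Type II}\label{sec:II}

Put $K_i=U(\F_i)$ and $v=|\var(\F_0)\cup\var(\F_1)|=|\var(\F)|-1$. Take $R_i$ and $\cP_i$ as in Lemma~\ref{lem:core}. Every nontrivial block of $\F_i$ contains $U(\cS)$, and so meets $R_i$. Lemma~\ref{lem:chain} therefore gives
\[
|\F_i|-|\cP_i|\ge2\,\bigl|\var(\F_i)\setminus\var(\cP_i)\bigr|+c(R_i)-c(K_i)\qquad(i=0,1).
\]
Add these two inequalities to the one in Lemma~\ref{lem:core}. The left sides sum to $|\F_0|+|\F_1|-|\cS|=|\F|$. On the right, the terms $c(R_i)$ cancel, and each of the $v$ variables belongs to at least one of the three sets being counted. Hence
\begin{equation}\label{eq:total}
|\F|\ge2v-c(K_0)-c(K_1)+1.
\end{equation}

\paragraph*{Case 1.} $K_0=K_1$: Here $U(\F)=K_0$, so $\F$ is bad and $w(\F)=v+1-c(K_0)$. By \eqref{eq:total}, we have $|\F|\ge2w(\F)-1$.

\paragraph*{Case 2.} $K_0\ne K_1$: Since $U(\F)=K_0^0\cup K_1^1$, neither $x$ nor any variable fixed by $K_0$ or $K_1$ is inner. Writing $u=|\var(K_0)\cup\var(K_1)|$, we get $w(\F)\le v-u$. The cubes $K_0$ and $K_1$ are distinct, and they intersect because $\cS\ne\emptyset$. So $\var(K_0)\neq\var(K_1)$, which gives $c(K_0)+c(K_1)\le2u-1$. By \eqref{eq:total}, we have $|\F|\ge2(v-u)+2\ge2w(\F)+2$.

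\medskip
This proves Lemma~\ref{lem:typeII} and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:size}.

\section{Formulas of Fixed Deficiency}

Kullmann and Zhao~\cite{KZ} approached their conjecture by decomposing a formula into irreducible ones. We combine this decomposition with Theorem~\ref{thm:main} and a charging argument. A \emph{copy} of a formula is obtained by renaming and complementing variables.

\begin{lemma}\label{lem:small}
A bad formula $\cP$ with two clauses consists of the two halves of $U(\cP)$. If $|\cP|\ge3$, then $w(\cP)\ge3$. If $|\cP|=5$ and $w(\cP)=3$, then on its inner variables $\cP$ is a copy of $\G_3$.
\end{lemma}
\begin{proof}
Ignore all variables that are not inner, so that $\cP$ is an irreducible partition of $\{0,1\}^{w(\cP)}$. The first claim follows by comparing sizes. A partition of a square into at least three cubes has two adjacent points among its parts, and these form a nontrivial proper block. This gives the second claim.

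In the last claim, no clause is a half of the $3$-cube, since the other half would be a nontrivial block. So there are three edges and two points. The points have opposite parity and are not adjacent, so they are antipodal. The other six points form a $6$-cycle, whose two perfect matchings are exchanged by a symmetry of the cube. Thus the partition is unique up to taking copies, and $\G_3$ is such a partition.
\end{proof}

For $\ell\ge1$, an \emph{$\ell$-tree formula} is built as follows. Start with the whole cube, and $\ell-1$ times split one of the current cubes into halves along a fresh variable. Then partition each of the $\ell$ resulting cubes by a copy of $\G_3$ on three fresh variables. Every literal occurs twice in $\G_3$, so the result is nonsingular. It has $5\ell$ clauses, $4\ell-1$ variables and deficiency $\ell+1$. Formulas of this kind give the lower bound in~\cite{KZ}.

\begin{theorem}\label{thm:def}
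A nonsingular unsatisfiable hitting formula with $n\ge1$ variables and deficiency $k$ satisfies $n\le4k-5$. Equality holds exactly for the $(k-1)$-tree formulas. In particular, for each $k$ there are only finitely many such formulas up to isomorphism.
\end{theorem}
\begin{proof}
Let $\F$ be such a formula, with $m=n+k$ clauses. Repeatedly choose a minimal nontrivial block $K$ of the current formula, and replace the set $\cP_K$ of clauses inside it by $K$. Stop when only the whole cube remains. Each $\cP_K$ is bad. The process defines a rooted tree whose leaves are the clauses of $\F$ and in which the children of $K$ are the members of $\cP_K$. We use the word \emph{node} only for vertices that are not leaves. We have $\sum_K(|\cP_K|-1)=m-1$.

Say that a variable \emph{belongs} to a node $K$ if it is inner for $\cP_K$. Suppose that a leaf fixes $y$, and consider the first cube that fixes $y$ on the path from the root to this leaf. Then $y$ belongs to the parent of that cube. In particular, each of the $n$ variables belongs to some node.

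Give each node $K$ a credit of $4(|\cP_K|-1)$. Let each variable charge a total of $5$, divided equally among the nodes to which it belongs. If $\sigma(K)$ is the credit left at $K$, then
\[
\sum_K\sigma(K)=4(m-1)-5n=4k-4-n.
\]
There are three kinds of nodes.

Case 1. $K$ has at least three children. Put $w=w(\cP_K)$. By Lemma~\ref{lem:small} and Theorem~\ref{thm:main},
\[
\sigma(K)\ge4(2w-2)-5w=3w-8\ge1.
\]

Case 2. $K$ has two children, and at least one of them is a leaf $C$. Exactly one variable $y$ belongs to $K$. If $y$ belonged to no other node, then every leaf fixing $y$ would descend from $K$. So $C$ would be the only clause of $\F$ that fixes $y$ to its value in $C$, contrary to nonsingularity. Hence $y$ belongs to at least two nodes, and $\sigma(K)\ge4-5/2>1$.

Case 3. $K$ has two children, and both are nodes. Then $\sigma(K)\ge4-5=-1$.

Let $\ell$ be the number of nodes all of whose children are leaves. These nodes fall under Case 1 or Case 2. At most $\ell-1$ nodes fall under Case 3. Therefore $4k-4-n\ge\ell-(\ell-1)=1$, which is the claimed bound.

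Suppose that equality holds. Then the only nodes are the $\ell$ nodes just considered, each with $\sigma=1$, and $\ell-1$ nodes of Case 3, each with $\sigma=-1$. Each of the former falls under Case 1 and has five children and three inner variables. Moreover, no variable belongs to two nodes. By Lemma~\ref{lem:small}, $\F$ is an $\ell$-tree formula, and so $\ell=k-1$. The converse was checked before the theorem.
\end{proof}

\section{Conclusion}

We have determined the minimum size of an irreducible unsatisfiable hitting formula, and the maximum number of variables in a nonsingular one of given deficiency. Both results concern unsatisfiable formulas, but the induction closes because it also carries a stronger bound for their satisfiable subformulas.

Two related questions are not answered here. Filmus et al.~\cite{FHKRSV} also ask for the minimum size of irreducible subcube partitions over alphabets with $q\ge3$ symbols. In that setting R-Rule 1 would leave $q-1$ pieces of each shared clause, so it may enlarge the formula. Kullmann and Zhao~\cite{KZ} also conjecture that general minimally unsatisfiable formulas of fixed deficiency follow finitely many patterns. Our rules depend on the disjointness of the clauses and do not apply to such formulas.

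\end{document}
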